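\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,xcolor,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\textsl{\color{darkblue}#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\rin}{\mathrm{in}}
\newcommand{\rout}{\mathrm{out}}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Hom}{Hom}
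\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\title[Serpent nests in higher rank and matrix invariants]{Serpent nests in higher rank and a monomial basis for matrix invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a quiver with a rank~$k_v$ at each vertex~$v$. The polynomial invariants of its representations are generated by the coefficients of the characteristic polynomials of its oriented cycles. We prove that the monomials in these generators in which no $k_v+1$ strands cross pairwise at any vertex~$v$ form a linear basis, in every characteristic. For a single vertex, this is an explicit monomial basis of the ring of invariants of $m$ matrices of size~$k$ under simultaneous conjugation, for all $m$ and~$k$. For acyclic networks, we deduce that the sets of routes without such crossings form a Cohen--Macaulay complex whose $h$-polynomial counts serpent nests of higher rank. This contains both the serpent nest theorem for Stokes complexes and the enumeration of multitriangulations.

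\medskip
\noindent
\textsc{keywords.} Serpent nests $\cdot$ Accordion complex $\cdot$ Matrix invariants $\cdot$ Standard monomials $\cdot$ Robinson--Schensted correspondence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}

The Stokes complexes of Y.~Baryshnikov~\cite{Bar} and the accordion complexes of A.~Garver and T.~McConville~\cite{GM} consist of noncrossing sets of curves in a dissected polygon. F.~Chapoton~\cite{Cha} predicted that the facets of a Stokes complex are counted by \emph{serpent nests}, which he proposed as analogues of nonnesting partitions. T.~Manneville~\cite{Man} proved this for all accordion complexes. Such complexes are now known to triangulate polyhedra of flows~\cite{DKK,BB,Ber,ABD}, and the count by serpent nests is a relative of the volume formula for flow polytopes~\cite{BV,MMS}. In algebraic terms, noncrossing multisets of curves in a quiver index a monomial basis of a toric ring. This ring is the ring of invariants of the representations with a \emph{one-dimensional} space at each vertex.

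We ask what this theory becomes for spaces of arbitrary dimension. Two known cases suggest that dimension~$k$ should forbid $k+1$ pairwise crossing strands. For a path, this rule describes the initial ideals of determinantal and ladder determinantal ideals~\cite{Stu,Con}. It also defines multitriangulations, which J.~Jonsson~\cite{Jon} showed to be equinumerous with fans of Dyck paths (see also~\cite{Rub,SS}). For a vertex with loops, it gives a basis of the \emph{multilinear} invariants, indexed by the permutations with no decreasing subsequence of length~$k+1$~\cite{RSS}.

The case of a vertex with $m$ loops is the classical problem of the invariants of $m$ matrices of size~$k$. Generators and relations are due to C.~Procesi~\cite{Pro} and Yu.~Razmyslov~\cite{Raz} in characteristic zero. Generators for quivers are due to L.~Le~Bruyn and C.~Procesi~\cite{LP}, and to S.~Donkin~\cite{Don92,Don94} in any characteristic. We refer to~\cite{DP} for this theory. It does not tell which monomials in the generators form a basis. Explicit descriptions are available for small matrices~\cite{Dre}. In characteristic zero one also has the basis of restricted Schur polynomials~\cite{BCM}, which are sums over a symmetric group and depend on choices in multiplicity spaces. To our knowledge, no explicit monomial basis was known for all $m$ and~$k$.

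We show that the crossing rule gives such a basis for every quiver, all ranks and every characteristic (Theorem~\ref{thm:basis}). We then deduce a serpent nest theorem in all ranks (Theorem~\ref{thm:nests}), which has F.~Chapoton's prediction and J.~Jonsson's theorem as special cases.

Several ideas in the proof come from elsewhere. The encoding of cycles by words is that of I.~Gessel and C.~Reutenauer~\cite{GR}, and B.~Sturmfels~\cite{Stu} used the Robinson--Schensted--Knuth correspondence to count standard monomials. The refinement of filtrations goes back to I.~Gelfand and V.~Ponomarev~\cite{GP} and appears in~\cite{Lus04}. The resulting endomorphisms are the familiar maps between band modules~\cite{Kra}. We count irreducible components in two ways as R.~Steinberg does in~\cite{Ste}, and we use G.~Lusztig's constructible functions~\cite{Lus97} in the spirit of semicanonical bases~\cite{Lus00}.

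\subsection{Overview}

Section~\ref{sec:multicurves} defines multicurves and their crossings. Section~\ref{sec:basis} states and proves the basis theorem. Section~\ref{sec:nests} introduces the complexes of routes and the serpent nests of higher rank, and compares their enumerations.

\section{Multicurves}
\label{sec:multicurves}

A \defn{framed quiver} is a finite quiver~$\Gamma$ with total orders on the sets $\In(v)$ and $\Out(v)$ of arrows entering and leaving each vertex~$v$. Loops, multiple arrows and oriented cycles are allowed. Fix positive integers $k=(k_v)$, called \defn{ranks}, and an algebraically closed field~$\K$. We study the ring
\[
R=R(\Gamma,k)=\K\Big[\bigoplus_{a:u\to v}\Hom(\K^{k_u},\K^{k_v})\Big]^{\prod_v\GL_{k_v}}.
\]
It is graded by the degrees $d=(d_a)$ in the arrows. The component~$R_d$ vanishes unless $d$ is a \defn{content}, meaning that $\sum_{a\in\In(v)}d_a=\sum_{a\in\Out(v)}d_a$ for all~$v$. We denote this common value by~$n_v$, and we put $|d|=\sum_a d_a$.

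A \defn{cycle} is a nonempty closed directed walk up to rotation. It is \defn{primitive} if it is not a proper power. For a cycle~$c$, let $\sigma_j(c)\in R$ be the trace of the $j$th exterior power of the product of the matrices along~$c$. Thus $\sigma_1(c)=\tr(c)$.

A \defn{passage} at~$v$ is an occurrence of~$v$ along a primitive cycle. Running around the cycle forever gives it a \defn{past}, which is a left-infinite walk ending at~$v$, and a \defn{future}, which is a right-infinite walk starting at~$v$. By periodicity, distinct passages have distinct pasts and distinct futures. To compare two pasts, we follow them backwards from~$v$ until they use different arrows of some set~$\In(u)$, and we compare these arrows. Futures are compared in the same way with the sets~$\Out(u)$. We write $t<t'$ if both the past and the future of~$t$ are smaller than those of~$t'$. This is a partial order on the passages at~$v$.

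A \defn{multicurve}~$M$ is a finite multiset of pairs~$(c,j)$, where $c$ is a primitive cycle and $j\ge1$. Its monomial is
\[
\sigma(M)=\prod_{(c,j)\in M}\sigma_j(c),
\]
and its content is the formal degree of this product. The integers~$j$ paired with a given cycle~$c$ form a partition~$j_c(M)$, whose size we denote by~$r_c(M)$. Each pair~$(c,j)$ of~$M$ contributes a \defn{bundle} of $j$ \defn{strands} at each passage of~$c$, so that there are $n_v$ strands at~$v$. Two distinct strands at~$v$ \defn{cross} if they lie in the same bundle or if their passages are incomparable. The multicurve is \defn{$k$-standard} if at no vertex~$v$ do $k_v+1$ strands cross pairwise.

\begin{example}
Take one vertex with two loops, ordered by $x<y$ on both sides. The three passages of the cycle~$xxy$ have decreasing pasts $\cdots xxy$, $\cdots xyx$, $\cdots yxx$ and increasing futures $xxy\cdots$, $xyx\cdots$, $yxx\cdots$, so they cross pairwise. There are ten multicurves of content~$(2,2)$. The $2$-standard ones give
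\[
\tr(x)^2\tr(y)^2,\quad \sigma_2(x)\tr(y)^2,\quad \tr(x)^2\sigma_2(y),\quad \sigma_2(x)\sigma_2(y),\quad \tr(x)\tr(y)\tr(xy),\quad \tr(xy)^2.
\]
For $k=3$ one adds $\tr(x^2y)\tr(y)$, $\tr(x)\tr(xy^2)$ and $\tr(x^2y^2)$. For $k=4$ one also adds~$\sigma_2(xy)$.
\end{example}

\begin{remark}
Take one vertex, with the same order on its loops on both sides. The multicurves of content $(1,\dots,1)$ are then the permutations of the loops, written as products of cycles, and crossings are inversions. We recover the index set of~\cite{RSS}.
\end{remark}

We now record crossings by permutations. Fix a content~$d$ and let $W=\prod_v\fS_{n_v}$. We view each component~$w_v$ of $w\in W$ as a word. Its positions are cut into consecutive \defn{in-blocks} of sizes~$d_a$, for $a\in\In(v)$ in increasing order. Its values are cut likewise into \defn{out-blocks} indexed by~$\Out(v)$.

Given a multicurve~$M$ of content~$d$, number the strands at each passage of~$c$ by $1,\dots,r_c(M)$, bundle after bundle, with the largest bundles first. Order the strands at~$v$ by their pasts, breaking ties by these numbers. Order them a second time by their futures, breaking ties in the same way except that each bundle is reversed. Let $\pi^M_v$ send the place of a strand in the first order to its place in the second. This defines $\pi^M\in W$, and the inversions of~$\pi^M_v$ are the crossing pairs at~$v$.

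The \defn{shape} of~$M$ is the family $\lambda=(\lambda_v)$ of the Robinson--Schensted shapes of the~$\pi^M_v$. By Schensted's theorem, $M$ is $k$-standard if and only if each $\lambda_v$ has at most $k_v$ rows. We abbreviate this condition by~$\ell(\lambda)\le k$.

\section{The monomial basis}
\label{sec:basis}

\subsection{Main result}

\begin{theorem}
\label{thm:basis}
For any framed quiver~$\Gamma$, any ranks~$k$ and any characteristic, the monomials~$\sigma(M)$ of the $k$-standard multicurves~$M$ form a basis of~$R(\Gamma,k)$.
\end{theorem}

For a family of partitions $\lambda_v\vdash n_v$, put
\[
m_d(\lambda)=\sum_{(\mu_a\vdash d_a)}\ \prod_v c^{\lambda_v}_{(\mu_a)_{a\in\In(v)}}\,c^{\lambda_v}_{(\mu_a)_{a\in\Out(v)}},
\]
where $c^\lambda_{(\mu_a)}$ is the coefficient of the Schur function~$s_\lambda$ in~$\prod_a s_{\mu_a}$. The proof also yields a Robinson--Schensted identity for quivers.

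\begin{corollary}
\label{cor:count}
The number of multicurves of content~$d$ and shape~$\lambda$ is~$m_d(\lambda)$. In particular, it does not depend on the framing.
\end{corollary}

We use two known facts about~$R$. It is generated by the~$\sigma_j(c)$~\cite{Don94}, and primitive cycles suffice because $\sigma_j(c^m)$ is an integer polynomial in the~$\sigma_i(c)$. Moreover,
\begin{equation}
\label{eq:dim}
\dim R_d=\sum_{\ell(\lambda)\le k}m_d(\lambda).
\end{equation}
In characteristic zero this is the Cauchy formula applied at each arrow. The dimension is the same in every characteristic, since the coordinate ring has a good filtration~\cite{Don92,Don94}.

The proof has three steps. A tableau argument shows that there are at most $\dim R_d$ standard multicurves. A count of irreducible components gives the opposite inequality, and attaches to each standard multicurve a nilpotent operator with at most $k_v$ Jordan blocks at~$v$. Euler characteristics then turn these operators into linear forms on~$R_d$ that are triangular with respect to the monomials. We fix~$d$, and we work over~$\C$ until the last step.

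\subsection{Tableaux}

We write $P(w)$ and $Q(w)$ for the insertion and recording tableaux of a permutation~$w$, and we recall some classical facts~\cite{Ful,Hai}.
\begin{itemize}
\item The insertion tableau of the subword of~$w$ formed by an interval of values is the rectification of the corresponding part of~$P(w)$.
\item A Knuth move on three consecutive positions preserves~$P(w)$. Whether it applies, and how it changes~$Q(w)$, depend only on~$Q(w)$. Knuth moves connect all permutations with the same insertion tableau.
\item Cut $\{1,\dots,|\lambda|\}$ into consecutive blocks. There are $c^\lambda_{(\mu_a)}$ standard tableaux of shape~$\lambda$ whose blocks rectify to prescribed tableaux of shapes~$\mu_a$.
\end{itemize}
Inverting~$w$ exchanges $P$ with~$Q$, values with positions, and Knuth moves with dual Knuth moves.

\begin{lemma}
\label{lem:upper}
There are at most $m_d(\lambda)$ multicurves of content~$d$ and shape~$\lambda$.
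\end{lemma}

\begin{proof}
An element $w\in W$ has two \defn{patterns} in~$\fS_{d_a}$ at each arrow $a:u\to v$. They are the standardizations of the subword of~$w_u$ formed by the out-block~$a$, and of the subword of~$w_v$ standing in the in-block~$a$. Call $w$ \defn{coherent} if they agree for every~$a$. Moving strands along an arrow preserves both of their orders, so $\pi^M$ is coherent.

Conversely, a coherent~$w$ determines a multicurve. Call \emph{points} at~$v$ the pairs~$(i,w_v(i))$. Matching the two patterns at each arrow defines a permutation~$\theta$ of all the points. It sends the points of the out-block~$a$ to those of the in-block~$a$, preserving the relative order of their positions and of their values. Following~$\theta$ gives each point a periodic past and future, hence a passage. Pasts weakly increase with positions, and futures weakly increase with values. The points with a given passage of a primitive cycle~$c$ therefore occupy an interval of positions and an interval of values. Their pattern~$\tau_c$ does not depend on the passage. Let $M(w)$ be the multicurve for which $j_c$ lists the column lengths of the shape of~$\tau_c$. Then $M(\pi^M)=M$.

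Suppose that we only know the tableaux~$P(w_v)$ and, for each value, the in-block in which it stands. This determines~$\theta$ in terms of values, since $\theta$ sends the $i$th value of the out-block~$a$ to the $i$th smallest value standing in the in-block~$a$. It thus determines the interval of values of each passage, and then the shapes of the~$\tau_c$. So these data determine~$M(w)$.

A Knuth move inside an in-block preserves these data. It also preserves the insertion tableaux of both patterns at every arrow. Symmetrically, a dual Knuth move inside an out-block preserves the recording tableaux of all patterns. It also preserves the~$Q(w_v)$ and the out-block of the value at each position, and these again determine~$M(w)$ when $w$ is coherent.

Call two recording tableaux at~$v$ equivalent if they are related by Knuth moves inside in-blocks. Call two insertion tableaux equivalent if they are related by dual Knuth moves inside out-blocks. Let $w$ and $w'$ be coherent, with equivalent insertion tableaux and equivalent recording tableaux at each vertex. Define $w''\in W$ by
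\[
P(w''_v)=P(w_v)\qquad\text{and}\qquad Q(w''_v)=Q(w'_v).
\]
Then $w''$ is obtained from~$w$ by moves of the first kind, and from~$w'$ by moves of the second kind. Both of its patterns at an arrow have the insertion tableau of the pattern of~$w$ and the recording tableau of the pattern of~$w'$. Hence $w''$ is coherent, and $M(w)=M(w'')=M(w')$.

It follows that $M$ is determined by the equivalence classes of the tableaux of~$\pi^M$. Fix the shapes~$\mu_a$ of its patterns. Knuth moves inside in-blocks can bring the recording tableaux of the patterns to any prescribed tableaux of these shapes. So the class of~$Q(\pi^M_v)$ takes at most $c^{\lambda_v}_{(\mu_a)_{a\in\In(v)}}$ values. The same holds for~$P(\pi^M_v)$ with~$\Out(v)$. Summing over the~$\mu_a$ gives the bound.
\end{proof}

\subsection{Nilpotent endomorphisms}

A \defn{system}~$X$ on~$\Gamma$ consists of a finite-dimensional complex vector space~$X_v$ at each vertex, with two exhaustive increasing filtrations $(F_a)_{a\in\In(v)}$ and $(G_b)_{b\in\Out(v)}$, and of an isomorphism $\gr^G_aX_u\to\gr^F_aX_v$ for each arrow $a:u\to v$. Here $\gr^F_a=F_a/F_{<a}$, with $F_{<a}=0$ for the smallest~$a$. We identify these two subquotients and denote them by~$X_a$. The content of~$X$ is~$(\dim X_a)$. Morphisms are families of linear maps that respect the filtrations and the isomorphisms.

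Let $r=(r_c)$ be a finitely supported family of nonnegative integers indexed by the primitive cycles, and let $g_c\in\GL_{r_c}$. We define a system~$X(r,g)$ as follows. Its space at~$v$ has one summand~$\C^{r_c}$ for each passage at~$v$ of each cycle~$c$. It is filtered by the last arrow of the past and by the first arrow of the future. The isomorphisms carry each summand to that of the next passage. They are identities, except at one chosen place on each cycle~$c$, where we put~$g_c$.

The \defn{line quiver}~$\Gamma'$ has the arrows of~$\Gamma$ as vertices, and an arrow $ab:a\to b$ whenever $a\in\In(v)$ and $b\in\Out(v)$ for some~$v$. The orders of $\In(v)$ and $\Out(v)$ frame it, and its cycles are identified with those of~$\Gamma$. A system~$X$ gives a \defn{derived system}~$X'$ on~$\Gamma'$. Its space at $a:u\to v$ is~$X_a$, with the filtrations induced by $F$ on~$X_u$ and by $G$ on~$X_v$. Its space at~$ab$ is
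\[
X_{ab}=(F_a\cap G_b)/(F_{<a}\cap G_b+F_a\cap G_{<b}).
\]
This construction is a functor. We write $\Gamma^{(i)}$ and $X^{(i)}$ for the iterates.

\begin{lemma}
\label{lem:systems}
Let $X$ be a system of content~$d$.
\begin{enumerate}
\item The support of $X^{(|d|)}$ is a disjoint union of oriented cycles, and $X\cong X(r,g)$ for some $r$ and~$g$.
\item An endomorphism~$\xi$ of~$X(r,g)$ maps the summand of a passage~$t$ into the summands of the passages $t'\le t$. It is freely given by one diagonal block~$\xi_c$ commuting with~$g_c$ for each~$c$, and by $\rho$ further scalars, where $\rho$ depends only on~$r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $e_i\le|d|$ be the number of vertices in the support of~$X^{(i)}$, so that $e_{i+1}$ is the number of its arrows. Each of these vertices has an incoming and an outgoing arrow in the support. Hence $e_{i+1}\ge e_i$, with equality exactly when the support is a disjoint union of oriented cycles. This property passes to the next iterate, so it holds for $i=|d|$. A system on an oriented cycle is determined by its monodromy. Therefore $X^{(|d|)}\cong X(r,g)^{(|d|)}$ for some $r$ and~$g$.

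It remains to lift an isomorphism $f':X'\to Y'$ to an isomorphism $X\to Y$. Split both filtrations simultaneously, so that $X_v=\bigoplus X_{ab}$ and $Y_v=\bigoplus Y_{ab}$. The maps~$f'_a$ provide blocks $X_{ab}\to Y_{ab'}$ for $b'\le b$, and the maps~$f'_b$ provide blocks $X_{ab}\to Y_{a'b}$ for $a'\le a$. They agree on the diagonal blocks. Taking all other blocks to be zero gives a map~$f_v$ that respects both filtrations and induces~$f'$. It is an isomorphism since it is one on the subquotients.

(2) Write $\xi_{t't}$ for the block from the summand of~$t$ to that of~$t'$. The filtrations force it to vanish when the last or the next arrow of~$t'$ is larger than that of~$t$. When the next arrows are equal, the isomorphism along this arrow makes $\xi_{t't}$ and the block of the two next passages determine each other. There are no other conditions. Pairs of distinct passages thus form finite chains, obtained by moving both passages forwards and backwards until they separate. A chain carries one free block if $t'<t$, and only zero blocks otherwise. The diagonal blocks along~$c$ are determined by one of them, which must commute with~$g_c$.
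\end{proof}

A pair $(X,\xi)$ of a system and a nilpotent endomorphism has \defn{type}~$M$ if $X\cong X(r(M),g)$ for some~$g$, and if for each~$c$ the Jordan type of~$\xi_c$ is the partition conjugate to~$j_c(M)$. Since the~$\xi_c$ describe the endomorphism induced on~$X^{(|d|)}$, every pair has a unique type. We call $M$ \defn{realizable} if some pair of type~$M$ satisfies $\dim\ker\xi_v\le k_v$ for all~$v$.

We need Hall's theorem in its geometric form~\cite[Chapter~II]{Mac}, \cite{vL}. Put $n(\lambda)=\sum_i(i-1)\lambda_i$. For a nilpotent operator of Jordan type~$\lambda$, the variety of stable partial flags whose subquotients have Jordan types~$\mu_a$ has dimension at most $n(\lambda)-\sum_a n(\mu_a)$, and it has exactly $c^\lambda_{(\mu_a)}$ irreducible components of this dimension. Recall also that the centralizer of this operator in the general linear group is connected, of dimension $z(\lambda)=|\lambda|+2n(\lambda)$.

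\begin{lemma}
\label{lem:realizable}
A multicurve is $k$-standard if and only if it is realizable. There are exactly $\dim R_d$ such multicurves of content~$d$.
\end{lemma}

\begin{proof}
Suppose that $(X(r,g),\xi)$ realizes~$M$, and take pairwise crossing strands at~$v$. Their distinct passages $t_1,\dots,t_s$, on cycles $c_1,\dots,c_s$, form an antichain. The chosen strands at~$t_i$ lie in one bundle, so there are at most $\dim\ker\xi_{c_i}$ of them. Consider the order ideal generated by the~$t_i$, and the same ideal with the~$t_i$ removed. By Lemma~\ref{lem:systems}, they define stable subspaces of~$X_v$, and $\xi$ acts on the quotient as~$\bigoplus_i\xi_{c_i}$. A subquotient of~$X_v$ has at most $k_v$ Jordan blocks. Hence $M$ is $k$-standard.

By Lemma~\ref{lem:upper} and~\eqref{eq:dim}, it now suffices to find $\dim R_d$ realizable multicurves. Let $\Lambda$ be the variety of all pairs $(X,\xi)$ of content~$d$ with $X_v=\C^{n_v}$ and $\xi$ nilpotent. The group $\cG=\prod_v\GL_{n_v}$ acts on it. We decompose~$\Lambda$ in two ways.

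First let $\Lambda_M$ be the set of pairs of type~$M$. It is the image of $\cG\times Y_M$, where $Y_M$ is the variety of those $(g,\xi)$ for which $(X(r(M),g),\xi)$ has type~$M$. The commuting pairs $(g_c,\xi_c)$ with $\xi_c$ of given Jordan type form an irreducible variety of dimension~$r_c^2$. So $Y_M$ is irreducible of dimension $\rho+\sum_c r_c^2$, by Lemma~\ref{lem:systems}. The fiber of $\cG\times Y_M\to\Lambda_M$ over a pair with $X\cong X(r,g)$ consists of the choices of a conjugate~$g'$ of~$g$ and of an isomorphism $X(r,g')\to X$. If the centralizer of~$g$ has dimension~$e$, this fiber has dimension $(\sum_c r_c^2-e)+(e+\rho)=\dim Y_M$. Thus the finitely many sets~$\Lambda_M$ are constructible and irreducible of dimension~$\dim\cG$.

Next let $\Lambda_{\lambda,\mu}$ be the locally closed set where $\xi$ has Jordan type~$\lambda_v$ on each~$X_v$ and~$\mu_a$ on each~$X_a$. A point of this set is obtained by choosing the operators~$\xi_v$, then two stable filtrations at each vertex, and then the isomorphisms. Its dimension is therefore at most
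\[
\sum_v\big(n_v^2-z(\lambda_v)\big)+2\Big(\sum_v n(\lambda_v)-\sum_a n(\mu_a)\Big)+\sum_a z(\mu_a)=\dim\cG,
\]
where we used $\sum_v n_v=|d|$. The first choice is in a homogeneous space with connected stabilizer, and the last is in a torsor under a connected group. By Hall's theorem, the number of components of dimension~$\dim\cG$ is thus the term indexed by~$\mu$ in~$m_d(\lambda)$.

Summing over $\mu$ and over $\ell(\lambda)\le k$, we obtain $\dim R_d$ irreducible sets of dimension~$\dim\cG$ with distinct closures. Each of them has the same closure as some~$\Lambda_M$, and so meets it. These multicurves~$M$ are distinct and realizable.
\end{proof}

\subsection{Euler characteristics}

From now on we multiply permutations from left to right. Two complete flags $A,B$ have \defn{relative position} $\pos(A,B)=w$ if some basis satisfies $A_j=\langle e_i: i\le j\rangle$ and $B_j=\langle e_i: w(i)\le j\rangle$ for all~$j$. We compare permutations in the Bruhat order. Integrals of constructible functions are taken with respect to the Euler characteristic. They satisfy Fubini's theorem.

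Let $\xi$ be a nilpotent operator on a space of dimension~$n$, and let $\cB_\xi$ be the variety of its stable complete flags. The constructible functions on $\cB_\xi\times\cB_\xi$ form an algebra under the product $(KK')(A,C)=\int_B K(A,B)K'(B,C)$. For a composition~$j$ of~$n$, let $\fS_j$ be the Young subgroup, and let $\epsilon_j=|\fS_j|^{-1}\sum_{u\in\fS_j}\operatorname{sgn}(u)\,u$. The following action is due to G.~Lusztig~\cite{Lus97}. We include a proof of the properties that we need.

\begin{lemma}
\label{lem:kernels}
There is a homomorphism $w\mapsto K_w$ from~$\Q\fS_n$ to this algebra with the following properties.
\begin{enumerate}
\item For $w\in\fS_n$, the value $K_w(A,B)$ is an integer. It vanishes unless $\pos(A,B)\le w$, and it equals $(-1)^{\inv(w)}$ if $\pos(A,B)=w$.
\item For $w\in\fS_j$, it vanishes unless $A$ and $B$ refine the same partial flag of type~$j$. It is then the product of the corresponding values on the subquotients.
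\item The function $|\fS_j|\,K_{\epsilon_j}$ is the indicator of the pairs refining the same partial flag of type~$j$, with $\xi$ acting by zero on all its subquotients.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_i$ be the indicator of the pairs with $A_l=B_l$ for $l\ne i$ and $\xi A_{i+1}\subseteq A_{i-1}$. We send the simple transposition~$s_i$ to $1-C_i$. A projective line has Euler characteristic~$2$, so $C_i^2=2C_i$. Distant~$C_i$ commute. The braid relation amounts to $C_1C_2C_1-C_1=C_2C_1C_2-C_2$ in dimension~$3$. If $\xi=0$, both sides are the constant function~$1$. If $\xi$ has rank one, then $\cB_\xi$ consists of two lines $L_1,L_2$ meeting at a point, $C_i$ is the indicator of $L_i\times L_i$, and both sides vanish. If $\xi$ has rank two, then $C_1=C_2=0$.

Property~(2) and the first two claims of~(1) follow by expanding a reduced word. If $\pos(A,B)=w$, a unique gallery of flags joins $A$ to~$B$ along this word. It is fixed by~$\exp\xi$, so its flags are stable. Two distinct stable flags that differ only in dimension~$i$ satisfy $\xi A_{i+1}\subseteq A_{i-1}$. Each step therefore contributes~$-1$.

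For~(3), let $K=|\fS_j|\,K_{\epsilon_j}$, so that $C_iK=2K$ for all $s_i\in\fS_j$. If $K(A,B)\ne0$, this relation shows that all flags differing from~$A$ only in dimension~$i$ are stable, and that $K(\cdot,B)$ is constant on them. By iteration, the same holds for all flags refining the partial flag of~$A$. So $\xi$ vanishes on its subquotients. Conversely, when it vanishes, $K(\cdot,B)$ is constant on these flags. The constant is~$1$, by~(1) applied to the longest element of~$\fS_j$.
\end{proof}

Take $d_a$ numbered copies of each arrow $a:u\to v$. They index the positions of the in-block~$a$ at~$v$, and also the values of the out-block~$a$ at~$u$. An element $w\in W$ therefore assigns a successor to each copy, and yields a multiset of cycles~$[w]$. We regard~$[w]$ as a formal product of traces. Let $T_d$ be the rational vector space with these products as a basis.

The group $H=\prod_a\fS_{d_a}$ has two embeddings $h\mapsto h^\rin$ and $h\mapsto h^\rout$ in~$W$, acting on in-blocks and on out-blocks. Renumbering the copies shows that $T_d$ is the quotient of~$\Q W$ by the relations $[h^\rin w]=[wh^\rout]$. By polarization and Schur--Weyl duality, the evaluation map $T_d\otimes\C\to R_d$ is onto. Its kernel is the image of the ideal of~$\C W$ generated by the antisymmetrizers of the subgroups $\fS_{k_v+1}\subseteq\fS_{n_v}$, for $n_v>k_v$~\cite{Pro,Raz,LP}. Newton's formulas lift each~$\sigma(N)$ to~$T_d$.

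Let $(X,\xi)$ be a pair of content~$d$. A family $\ff=(\ff_a)$ of stable complete flags in the spaces~$X_a$ refines the two filtrations of~$X_v$ to stable complete flags $F_v(\ff)$ and~$G_v(\ff)$. We define
\[
\varphi_{X,\xi}(w)=\int_{\ff}\ \prod_v K_{w_v}\big(F_v(\ff),G_v(\ff)\big).
\]
By Lemma~\ref{lem:kernels}\,(2), we have
\begin{equation}
\label{eq:trace}
\varphi_{X,\xi}(h^\rin w)=\int_{\ff,\ff'}\ \prod_a K_{h_a}(\ff_a,\ff'_a)\prod_v K_{w_v}\big(F_v(\ff'),G_v(\ff)\big)=\varphi_{X,\xi}(wh^\rout).
\end{equation}
So $\varphi_{X,\xi}$ is a linear form on~$T_d$.

A double coset $H^\rin wH^\rout$ is determined by the numbers~$d'_{ab}$ of copies of~$a$ followed by a copy of~$b$, that is, by the content~$d'$ of~$[w]$ in~$\Gamma'$. Let $x(d')$ be its minimal element. To describe it, cut each in-block~$a$ into consecutive pieces of sizes~$d'_{ab}$ by increasing~$b$, and each out-block~$b$ into such pieces by increasing~$a$. Then $x(d')$ maps each piece increasingly onto the piece with the same label~$ab$.

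A family $r=(r_c)$ of content~$d$ has a content~$d^{(i)}$ in each~$\Gamma^{(i)}$. We put $L(r)=\big(\inv x(d^{(i)})\big)_{1\le i\le|d|}$. For multicurves of content~$d$, we write $M\preceq N$ if either $L(r(M))$ is lexicographically smaller than~$L(r(N))$, or $r(M)=r(N)$ and $j_c(M)$ dominates~$j_c(N)$ for all~$c$. This is a partial order.

\begin{lemma}
\label{lem:forms}
Let $(X,\xi)$ have type~$M$, and let $N$ be a multicurve of the same content.
\begin{enumerate}
\item If $\dim\ker\xi_v\le k_v$ for all~$v$, then $\varphi_{X,\xi}$ defines a linear form on~$R_d$.
\item The value $\varphi_{X,\xi}(\sigma(N))$ is an integer.
\item It vanishes unless $M\preceq N$, and it equals~$\pm1$ if $M=N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operator~$\xi_v$ vanishes on no subquotient of dimension~$k_v+1$. By Lemma~\ref{lem:kernels}\,(3), the homomorphism~$K$ kills the antisymmetrizer of~$\fS_{k_v+1}$, and hence the ideal that it generates.

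(2) Choose $w\in W$ that represents each pair $(c,j)$ of~$N$ by $j$ parallel copies of~$c$, where the $j$ copies of each occurrence of an arrow have consecutive numbers. Let $S\subseteq H$ be the Young subgroup that permutes each such group of copies, and let $\epsilon$ be its antisymmetrizing idempotent. The element $y=\epsilon^\rin w=w\epsilon^\rout$ satisfies $[y]=\sigma(N)$, and the integrand of~$\varphi_{X,\xi}(y)$ takes values in~$|S|^{-1}\mathbb{Z}$. Since $y=\epsilon^\rin y\epsilon^\rout$, Lemma~\ref{lem:kernels}\,(3) shows that this integrand depends only on the partial flags of~$\ff$ associated with~$S$. It also shows that the integrand vanishes unless $\xi$ is zero on their subquotients. In that case the refinements of these partial flags form a product of flag varieties of Euler characteristic~$|S|$. The integral is thus an integer.

(3) Let $w\in W$ and let $x$ be the minimal element of its double coset. By~\eqref{eq:trace}, we may assume that $w=h^\rin x$ with $h\in H$. The group~$H$ is the group~$W$ of the line quiver. The description of~$x$ shows that the cycles of~$h$ in~$\Gamma'$ are those of~$w$ in~$\Gamma$.

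All the relative positions $\pos(F(\ff'),G(\ff))$ lie in the double coset given by the content of~$X'$. Let $x_X$ be its minimal element. By~\eqref{eq:trace} and Lemma~\ref{lem:kernels}\,(1), we have $\varphi_{X,\xi}(w)=0$ unless $x_X\le x$. Suppose that $x_X=x$. Then only the pairs $(\ff,\ff')$ in relative position exactly~$x$ contribute. This condition means that $\ff$ refines the filtrations~$F$ of~$X'$, that $\ff'$ refines its filtrations~$G$, and that they induce the same flag on each~$X_{ab}$. These pairs are precisely the ones that define~$\varphi_{X',\xi'}$. Hence
\begin{equation}
\label{eq:derive}
\varphi_{X,\xi}([w])=(-1)^{\inv(x)}\varphi_{X',\xi'}([w]),
\end{equation}
where the cycles of~$[w]$ are read in~$\Gamma'$ on the right.

All products of traces occurring in~$\sigma(N)$ have the contents of~$r(N)$ in every~$\Gamma^{(i)}$, while the~$X^{(i)}$ have those of~$r(M)$. We apply~\eqref{eq:derive} as long as these contents agree. If they first differ for some $i\le|d|$, then either $\varphi_{X,\xi}(\sigma(N))=0$ or $L(r(M))<L(r(N))$. Otherwise they agree in~$\Gamma^{(|d|)}$, where the support is a disjoint union of oriented cycles. Then $r(M)=r(N)$, and up to sign our value is a product of one factor for each cycle~$c$.

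Put $j=j_c(N)$. The monomial $\prod_i\sigma_{j_i}(c)$ is represented by~$\epsilon_j$ at one vertex of the cycle and by the identity at the others. Its factor is therefore
\[
\int_{A\in\cB_{\xi_c}}K_{\epsilon_j}(A,g_cA).
\]
By Lemma~\ref{lem:kernels}\,(3), this is the Euler characteristic of the variety of $g_c$-stable partial flags~$(U_i)$ of type~$j$ with $\xi_cU_i\subseteq U_{i-1}$. Such a flag satisfies $U_i\subseteq\ker\xi_c^i$, and $\dim\ker\xi_c^i$ is the sum of the first $i$ parts of~$j_c(M)$. So the variety is empty unless $j_c(M)$ dominates~$j$. If $j=j_c(M)$, it is the single flag of the kernels, which is stable because $g_c$ commutes with~$\xi_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis} and Corollary~\ref{cor:count}]
By Lemma~\ref{lem:realizable}, we can choose a realizing pair for each $k$-standard multicurve~$M$ of content~$d$. Let $\varphi_M$ be its linear form on~$R_d$. By Lemma~\ref{lem:forms}, the matrix $\big(\varphi_M(\sigma(N))\big)$ indexed by the $k$-standard multicurves has integer entries and is triangular with diagonal entries~$\pm1$. The standard monomials are thus linearly independent over~$\C$. There are $\dim R_d$ of them, so they form a basis.

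Now expand an arbitrary~$\sigma(N)$ in this basis and apply the forms~$\varphi_M$. By Lemma~\ref{lem:forms}\,(2), the coefficients are integers. The expansion is then an identity between polynomials with integer coefficients, and it holds over~$\K$. Since the~$\sigma(N)$ span~$R$, the standard monomials span it too. They form a basis because~\eqref{eq:dim} holds in every characteristic.

Finally take $k_v\ge n_v$ for all~$v$. Every multicurve of content~$d$ is then standard, so their total number is $\sum_\lambda m_d(\lambda)$. All the inequalities of Lemma~\ref{lem:upper} are therefore equalities.
\end{proof}

\section{The serpent nest theorem in higher rank}
\label{sec:nests}

\subsection{Routes, serpents and serpent nests}

A \defn{network} is an acyclic quiver~$\Gamma$ with ranks~$k_v$ and with $p_v$ incoming and $q_v$ outgoing \defn{legs} (half-arrows) at each vertex~$v$. The sets $\In(v)$ and $\Out(v)$ now include the legs, and are still totally ordered. A \defn{route} is a directed path from an incoming leg to an outgoing leg. A route through~$v$ has a finite past and a finite future, which we compare as before. Two routes through~$v$ \defn{cross} at~$v$ if one of them has a strictly smaller past and a strictly larger future than the other. Let $\Delta$ be the simplicial complex of the sets of routes in which no $k_v+1$ routes cross pairwise at any vertex~$v$.

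We assume that the integers
\[
p_v^*=p_v-k_v+\sum_{a:u\to v}k_u\qquad\text{and}\qquad q_v^*=q_v-k_v+\sum_{a:v\to u}k_u
\]
are nonnegative. A \defn{dual network} has the same quiver and ranks, $p_v^*$ incoming and $q_v^*$ outgoing legs at~$v$, and arbitrary orders. We fix one and call its routes \defn{serpents}. Two serpents through~$v$ are \defn{incompatible} at~$v$ unless one of them has both a strictly smaller past and a strictly smaller future than the other. In particular, two copies of a serpent are incompatible at each of its vertices. A \defn{serpent nest} is a multiset of serpents in which no $k_v+1$ members are pairwise incompatible at any vertex~$v$. At most $k_v$ members of a nest start with a given leg at~$v$, so there are finitely many nests.

\begin{example}[Accordion complexes]
Consider a dissection of a polygon in which every cell with no boundary edge has an even number of sides. Any quadrangulation is of this kind. We can choose a transverse direction on each diagonal so that, of two consecutive diagonals of a cell, one points into the cell and the other out of it. Take a vertex for each diagonal, an arrow for each corner between two diagonals, and a leg for each corner between a diagonal and a boundary edge. The sets $\In(v)$ and $\Out(v)$ have two elements each, which we order from left to right. Let all ranks be~$1$.

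The routes are the accordion diagonals that meet the dissection, and they cross exactly when they cross in the polygon. So $\Delta$ is the accordion complex, up to cone points given by boundary edges. Here $p_v^*=q_v^*=1$. Place each new leg between the left and the right corner. A serpent nest is then a set of noncrossing dual paths turning around corners, no two of which end by entering the same cell through the same diagonal. These are the serpent nests of~\cite{Man}.
\end{example}

\begin{example}[Multitriangulations]
Take the path $1\to\dots\to n$ with constant rank~$k$. Attach an incoming leg labeled $k+v$ and an outgoing leg labeled $k+v+1$ to each vertex~$v$. Add incoming legs $1,\dots,k$ at the first vertex, and outgoing legs $n+k+2,\dots,n+2k+1$ at the last. Order the pasts by increasing labels and the futures by decreasing labels. The routes are then diagonals of an $(n+2k+1)$-gon, and every set of $k+1$ pairwise crossing diagonals consists of routes through a common vertex. Up to cone points, $\Delta$ is the complex of $k$-triangulations.

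Again $p_v^*=q_v^*=1$, so the serpents are the intervals of $\{1,\dots,n\}$. Order their pasts and their futures by increasing endpoints. A serpent nest is then a multiset of intervals with at most $k$ members in each chain for inclusion. By the transfer map of~\cite{Sta}, these correspond to the fans of $k$ Dyck paths of semilength~$n+1$.
\end{example}

\subsection{Main result}

\begin{theorem}
\label{thm:nests}
For any network with $p_v^*,q_v^*\ge0$, the complex~$\Delta$ is Cohen--Macaulay over~$\C$. Its facets have
\[
D=\sum_{a:u\to v}k_uk_v+\sum_v k_v(p_v+q_v-k_v)
\]
elements, and its $h$-polynomial is $\sum_{\mathrm N}z^{|\mathrm N|}$, where $\mathrm N$ ranges over the serpent nests. In particular, $\Delta$ has as many facets as there are serpent nests.
\end{theorem}

The two examples recover F.~Chapoton's prediction and J.~Jonsson's theorem. Unlike the proof in~\cite{Man}, ours is not bijective, and it does not treat dissections with an odd interior cell.

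Let $\widehat\Gamma$ be the quiver obtained by attaching the free ends of all legs to a new vertex~$\infty$, with arbitrary orders at~$\infty$. Informally, the faces of~$\Delta$ come from the multicurves with no crossing at~$\infty$. The serpent nests come in the same way, for the dual network, from the multicurves whose strands all cross at~$\infty$.

Choose radii~$\varrho_v$ with $\varrho_v<\varrho_u$ for each arrow $u\to v$. For a function~$f$ of variables $x_{v,1},\dots,x_{v,k_v}$, define the ordinary contour integral
\[
I(f)=\oint_{|x_{v,i}|=\varrho_v}f\ \prod_{a:u\to v}\prod_{i,j}\Big(1-\frac{x_{v,j}}{x_{u,i}}\Big)^{-1}\ \prod_v\frac1{k_v!}\prod_{i\ne j}\Big(1-\frac{x_{v,j}}{x_{v,i}}\Big)\prod_i\frac{dx_{v,i}}{2\pi\sqrt{-1}\,x_{v,i}}.
\]

\begin{lemma}
\label{lem:integrals}
Let $H_\Delta(z)$ be the Hilbert series of the Stanley--Reisner ring of~$\Delta$. For small~$s$,
\begin{align*}
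H_\Delta(s^2)&=I\Big(\prod_{v,i}(1-sx_{v,i})^{-p_v}(1-s/x_{v,i})^{-q_v}\Big),\\
\sum_{\mathrm N}s^{2|\mathrm N|}&=I\Big(\prod_{v,i}(1+sx_{v,i})^{p^*_v}(1+s/x_{v,i})^{q^*_v}\Big).
\end{align*}
Moreover, $H_\Delta$ is the Hilbert series of $R(\widehat\Gamma,k)$ for $k_\infty=1$, graded by~$n_\infty$.
\end{lemma}

\begin{proof}
Every cycle of~$\widehat\Gamma$ is a cyclic sequence of routes. So the multicurves of~$\widehat\Gamma$ are those of the quiver with the single vertex~$\infty$ and one loop for each route. If we order these loops as pasts and as futures at~$\infty$, the crossings at~$\infty$ are the same. Apply Corollary~\ref{cor:count} to this one-vertex quiver. Each multiset of $m$ routes comes from exactly one multicurve with $\lambda_\infty=(m)$, and from exactly one with $\lambda_\infty=(1^m)$.

Consider two strands of such a multicurve at a vertex~$v$ of~$\Gamma$. If their routes have different pasts and different futures, the strands cross exactly when the routes do. Otherwise the strands run together to~$\infty$ in one direction, and they cross at~$v$ exactly when they cross there. This never happens if $\lambda_\infty=(m)$, and always happens if $\lambda_\infty=(1^m)$.

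Now require that $\lambda_v$ has at most $k_v$ rows for all $v\ne\infty$. In the first case we obtain the multisets of routes supported on faces of~$\Delta$. With Theorem~\ref{thm:basis}, this proves the last assertion. In the second case, applied to the dual network, we obtain the serpent nests.

We count both with Corollary~\ref{cor:count}. In the first case, the factors at~$\infty$ equal~$1$ if the partitions on all the legs are rows, and vanish otherwise. Put $V_v=\C^{k_v}$. By the Cauchy formula, the count is the dimension of the invariants of $\prod_v\GL(V_v)$ in
\[
\bigotimes_{a:u\to v}\Sym(V_u^*\otimes V_v)\otimes\bigotimes_v\Sym(V_v)^{\otimes p_v}\otimes\Sym(V_v^*)^{\otimes q_v}
\]
of total degree~$2m$ in the legs. In the second case the partitions on the legs are columns, so the legs of the dual network carry exterior algebras instead. Weyl's integration formula gives the two expressions, and the choice of radii makes the series converge.
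\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nests}]
In the first integral of Lemma~\ref{lem:integrals}, substitute $x=(y+s)/(1+sy)$ for every variable. With $z=s^2$, we have
\begin{gather*}
1-sx=\frac{1-z}{1+sy},\qquad 1-\frac sx=\frac{1-z}{1+s/y},\\
1-\frac{x'}{x}=\frac{(1-z)(1-y'/y)}{(1+sy')(1+s/y)},\qquad \frac{dx}{x}=\frac{1-z}{(1+sy)(1+s/y)}\,\frac{dy}{y}.
\end{gather*}
For a variable at~$v$, the total exponent of $1+sy$ is $p_v+\sum_{a:u\to v}k_u-(k_v-1)-1=p_v^*$. The exponent of $1+s/y$ is likewise~$q_v^*$, and that of $1-z$ is~$-D$. For small~$s$, the contours move back to the original circles without meeting a pole. We obtain the second integral, so that
\[
H_\Delta(z)=\frac{\sum_{\mathrm N}z^{|\mathrm N|}}{(1-z)^D}.
\]
The numerator is a polynomial that is positive at $z=1$. Hence $\Delta$ has dimension $D-1$ and the stated $h$-polynomial.

It remains to prove that $\Delta$ is Cohen--Macaulay. Take $\K=\C$ and $k_\infty=1$. The ring $R(\widehat\Gamma,k)$ is generated by the scalars obtained by multiplying the matrices along a route. It is thus a quotient $\C[Z_\gamma]/J$, with one variable for each route~$\gamma$. At each vertex~$v$, consider the matrix~$(Z_{\alpha\beta})$ indexed by the pasts~$\alpha$ and the futures~$\beta$. On any representation it factors through~$\C^{k_v}$, so its minors of size $k_v+1$ lie in~$J$.

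We use weights similar to those of~\cite{DKK}. Let $\iota(a)$ and $o(a)$ be the places of an arrow or leg in its sets $\In$ and~$\Out$. Give the route $a_0a_1\cdots a_l$ the weight $\sum_{i<j}\varepsilon^{j-i-1}\iota(a_i)\,o(a_j)$. Up to a term depending only on~$\alpha$ and a term depending only on~$\beta$, the weight of~$\alpha\beta$ is a product~$f(\alpha)g(\beta)$. Here $f$ and $g$ are strictly increasing for small $\varepsilon>0$. By the rearrangement inequality, the unique lightest term of a minor is the one whose routes cross pairwise at~$v$.

Choose a graded monomial order in which lighter monomials are larger. The initial ideal of~$J$ then contains the Stanley--Reisner ideal of~$\Delta$. The two ideals are equal, since they have the same Hilbert series by Lemma~\ref{lem:integrals}. Now a ring of invariants of a complex reductive group acting linearly is Cohen--Macaulay~\cite{HR}, and a squarefree initial ideal of a homogeneous Cohen--Macaulay ideal is Cohen--Macaulay~\cite{CV}. So $\Delta$ is Cohen--Macaulay. In particular it is pure, and its number of facets is the value of its $h$-polynomial at~$1$.
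\end{proof}

\end{document}
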